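\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb Z}

\title{Recognizing the fixed subgroups of free group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algorithm is given which decides whether a finitely generated subgroup of the free group $F_n$ is the fixed subgroup of an automorphism, and likewise of an endomorphism. This answers Problem (F1)(b) of Baumslag, Myasnikov and Shpilrain, and a question of Ventura. For automorphisms the result is extended to quasiconvex subgroups of all torsion-free hyperbolic groups. It is derived from a criterion which shows that a non-cyclic subgroup is a fixed subgroup unless there is a finite obstruction of one explicit kind.
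\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an automorphism of the free group $F_n$, and let $\partial\alpha$ be its extension to the Gromov boundary. The fixed subgroup $\Fix(\alpha)$ is finitely generated (Gersten \cite{Ge}, Cooper \cite{Co}) and has rank at most $n$ (Bestvina and Handel \cite{BH1}). The fixed points of $\partial\alpha$ outside $\partial\Fix(\alpha)$ are attracting or repelling. If $a(\alpha)$ is the number of $\Fix(\alpha)$--orbits of the attracting ones, then by Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL}
$$\rk(\Fix(\alpha))+\tfrac12\,a(\alpha)\ \le\ n .$$

Such an inequality leaves open what actually occurs. For the second term this was taken up by J\"ager and Lustig \cite{JL}, who found automorphisms with trivial fixed subgroup and $4n-1$ fixed points at infinity, and later by Coulbois and Lustig \cite{CoL}. For the first term all values up to $n$ are easily realized, and the real question is which \emph{subgroups} occur. We call $H$ a \emph{fixed subgroup} if $H=\Fix(\alpha)$ for a single automorphism $\alpha$. Problem (F1)(b) in the list of Baumslag, Myasnikov and Shpilrain \cite{BMS} asks for an algorithm which recognizes these subgroups. The question is raised again by Ventura \cite[Problem 2]{Ve}, for automorphisms and for endomorphisms.

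The passage from $\alpha$ to $\Fix(\alpha)$ is known to be effective (Bogopolski and Maslakova \cite{BM}, see also Feighn and Handel \cite{FH}). In the opposite direction, Collins and Turner \cite{CT} listed the fixed subgroups of rank $n$, and Martino and Ventura \cite{MV2} described the position of $\Fix(\alpha)$ in terms of $\alpha$--invariant free factors. The closest result to ours is due to Ventura \cite{Ve}, who decides whether $H$ is an \emph{intersection} of fixed subgroups. The two questions agree whenever such intersections are again fixed subgroups, as was conjectured in \cite{MV1} and proved for $n=3$ by Martino \cite{Ma}. Our argument does not depend on that conjecture.

\begin{theorem}\label{free}
There is an algorithm which, given $n$ and finitely many generators of a subgroup $H$ of $F_n$, decides whether $H=\Fix(\alpha)$ for some automorphism $\alpha$ of $F_n$, and finds such an $\alpha$ if there is one. The same holds with endomorphisms in place of automorphisms.
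\end{theorem}

In a hyperbolic group every fixed subgroup is quasiconvex (Neumann \cite{Ne}). Among the quasiconvex subgroups they can again be recognized:

\begin{theorem}\label{hyp}
There is an algorithm which, given a finite presentation of a torsion-free hyperbolic group $G$ and finitely many generators of a quasiconvex subgroup $H$, decides whether $H$ is a fixed subgroup.
\end{theorem}

Without the promise that $H$ is quasiconvex the problem is undecidable, see Remark \ref{rips}.

The main difficulty is to certify a negative answer. Usually infinitely many automorphisms fix $H$ pointwise, and each of them might fix its own additional elements. We show that such elements can always be found in a small set.

\begin{theorem}\label{small}
Let $H$ be a non-cyclic finitely generated subgroup of a torsion-free hyperbolic group, and assume that $H$ is not a fixed subgroup. Then there are finitely many sets of the form $\langle z_1\rangle\cdots\langle z_k\rangle\, g$, with $k\ge0$, all disjoint from $H$, such that every automorphism which fixes $H$ pointwise fixes an element of one of them.
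\end{theorem}

The precise form of this statement is the Realization Criterion \ref{crit}. Its proof uses the JSJ decomposition relative to $H$. This tool has been applied to fixed subgroups by Guirardel and Levitt \cite{GL1}, and to the algebraic and definable closures of $H$ by Ould Houcine and Vallino \cite{OV}. The idea of shrinking a fixed subgroup by composing with a high power of another automorphism appears in \cite{MV1}. Our point is to determine exactly what survives such perturbations. Examples, and the relation to fixed points at infinity, are postponed to the last section.

\section{The obstruction}\label{obs}

Throughout the paper $G$ is a torsion-free hyperbolic group. For Theorem \ref{free} it suffices to think of $F_n$. We write $\iota_g(x)=gxg^{-1}$. Recall that the centralizer of an element $g\neq1$ is the unique maximal cyclic subgroup containing $g$, and that this subgroup is its own normalizer. In particular roots are unique, and non-cyclic subgroups have trivial centralizer.

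Until the end of Section \ref{fixgen}, $H$ is a non-cyclic finitely generated subgroup of $G$, and
$$A=\Aut_H(G)=\{\alpha\in\Aut(G)\mid H\subset\Fix(\alpha)\}.$$
A finite generating set of $A$ exists and can be computed. For free groups this is due to McCool \cite{Mc}. In general, Dahmani and Guirardel \cite{DG2} compute generators for the group of automorphisms which restrict to a conjugation on $H$, and this group is $\Inn(G)\rtimes A$.

A \emph{flat} is a tuple $P=(z_1,\ldots,z_k;g)$ of elements of $G$, with $k\ge0$. Its \emph{points} are the elements
$$P(s)=z_1^{s_1}\cdots z_k^{s_k}\,g\qquad(s\in\Z^k).$$
An automorphism $\rho$ \emph{reflects} $P$ if $\rho(g)=g$ and $\rho(z_i)=z_i^{-1}$ for all $i$. An automorphism $\tau$ \emph{translates} $P$ by $t\in\Z^k$ if, with $p_0=1$ and $p_i=z_1^{t_1}\cdots z_i^{t_i}$, one has
$$\tau(z_i)=p_iz_ip_i^{-1}\quad(1\le i\le k)\qquad\text{and}\qquad\tau(g)=p_kg .$$
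Since $p_iz_i^{s_i}p_i^{-1}=p_{i-1}z_i^{s_i+t_i}p_i^{-1}$, these conditions give
\begin{equation}\label{affine}
\rho(P(s))=P(-s),\qquad \tau(P(s))=P(s+t).
\end{equation}

\begin{definition}
An \emph{obstruction} for $H$ consists of elements $\rho_1,\ldots,\rho_r$, $\tau_1,\ldots,\tau_q$ of $A$ and flats $P_1,\ldots,P_r$ such that:
\begin{itemize}
\item[(O1)] $A$ is the union of the cosets $\rho_j\langle\tau_1,\ldots,\tau_q\rangle$;
\item[(O2)] each $P_j$ is reflected by $\rho_j$, and is translated by each $\tau_i$ by a vector with even coordinates;
\item[(O3)] no point of any $P_j$ lies in $H$.
\end{itemize}
\end{definition}

\begin{proposition}[Realization Criterion]\label{crit}
The subgroup $H$ is a fixed subgroup if and only if there is no obstruction for $H$.
\end{proposition}

One direction is immediate. Given an obstruction, write $\alpha\in A$ as $\rho_j\tau$ with $\tau\in\langle\tau_1,\ldots,\tau_q\rangle$. By \eqref{affine} there is an integer vector $t$ with $\tau(P_j(s))=P_j(s+2t)$ for all $s$. Hence
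$$\alpha(P_j(-t))=\rho_j(P_j(t))=P_j(-t),$$
and this fixed element is not in $H$. The same computation shows that the criterion implies Theorem \ref{small}.

For the other direction we first reduce to the case where $G$ is \emph{one-ended relative to $H$}, that is, $H$ lies in no proper free factor. Write $G=G_0*G_1$, where $G_0$ is a free factor of least rank containing $H$. Then $G_0$ is hyperbolic and one-ended relative to $H$. For $\alpha\in A$ the same is true of $\alpha^{\pm1}(G_0)$. So these groups fix a vertex in the Bass--Serre tree of $G_0*G_1$, necessarily the one fixed by $H$, and thus $\alpha(G_0)=G_0$. The restriction map $\Aut_H(G)\to\Aut_H(G_0)$ is onto. By taking preimages, an obstruction for $H$ in $G_0$ therefore gives one in $G$.

\begin{lemma}\label{factor}
Let $G=G_0*G_1$ be any free decomposition with $H\subset G_0$. If $H$ is a fixed subgroup in $G_0$, then it is one in $G$.
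\end{lemma}

\begin{proof}
Let $H=\Fix(\alpha_0)$ with $\alpha_0\in\Aut(G_0)$. By Levitt and Lustig \cite{LL}, every outer automorphism of a non-elementary hyperbolic group has infinitely many representatives up to conjugation by inner automorphisms. If $x=\alpha_0(a)^{-1}a$, then $\iota_x^{-1}\alpha_0=\iota_a^{-1}\alpha_0\iota_a$. So some $x\in G_0$ is not of this form for any $a\in G_0$.

Let $\alpha$ be $\alpha_0$ on $G_0$ and $\iota_x$ on $G_1$. An element outside $G_0$ has a normal form $a_0b_1a_1\cdots b_la_l$ with $l\ge1$, $a_i\in G_0$ and $b_i\in G_1$, where only $a_0$ and $a_l$ may be trivial. The normal form of its image begins with $\alpha_0(a_0)x\ne a_0$. Hence $\Fix(\alpha)=H$.
\end{proof}

It thus remains to prove the criterion when $G$ is one-ended relative to $H$. We assume this in the next three sections.

\section{The invariant tree of $A$}\label{tree}

We call a simplicial $G$--tree $T$ \emph{admissible} if $T/G$ is finite and the vertices are coloured black and white, invariantly under $G$, so that:
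\begin{itemize}
\item every edge joins vertices of different colours and has non-trivial stabilizer;
\item the stabilizers $G_c$ of black vertices are maximal cyclic subgroups of $G$, and are distinct for distinct $c$;
\item the stabilizers $G_w$ of white vertices are non-cyclic.
\end{itemize}
A non-trivial element then fixes at most one black vertex. So the stabilizers of two distinct edges at a white vertex generate a non-cyclic group. Moreover, a vertex is determined by its stabilizer, and $c$ is adjacent to $w$ if and only if $G_c\cap G_w\neq1$. Hence any automorphism $\alpha$ which permutes the vertex groups acts on $T$, with $\alpha(gx)=\alpha(g)\,\alpha x$.

If $w$ is white and $\alpha w=hw$ with $h\in G$, we denote by $\mu_w(\alpha)\in\Out(G_w)$ the class of $\iota_h^{-1}\alpha|_{G_w}$. This defines a homomorphism $\mu_w$ on the stabilizer of the orbit $Gw$.

A black vertex $c$ has finite valence, as its edges fall into finitely many $G_c$--orbits and their stabilizers have finite index in $G_c$. We denote by $Z_c\cong\Z$ the subgroup of $G_c$ which fixes all of these edges.

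For a compact surface $\Sigma$ with boundary and with $\chi(\Sigma)<0$, orientable or not, let $\Mod(\Sigma)\subset\Out(\pi_1\Sigma)$ be the group of classes induced by homeomorphisms. Such a class is pseudo-Anosov if and only if all of its periodic conjugacy classes come from boundary subgroups. A non-cyclic subgroup of $\pi_1\Sigma$ always contains elements outside the boundary subgroups. Hence it is never fixed pointwise by a representative of a pseudo-Anosov class.

\begin{proposition}\label{jsj}
There is an admissible tree $T$ whose vertex groups are finitely presented and are permuted by $A$, such that every white vertex $w$ is of one of the following two kinds.
\begin{itemize}
\item \emph{Rigid:} the elements of $A$ which preserve $Gw$ have finite image under $\mu_w$.
\item \emph{Surface:} this image is infinite and lies in $\Mod(\Sigma_w)$, where $\Sigma_w$ is a compact surface with boundary which carries a pseudo-Anosov class, and $G_w=\pi_1\Sigma_w$. The boundary subgroups are precisely the maximal cyclic subgroups of $G_w$ which contain the stabilizer of an edge at $w$.
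\end{itemize}
The group $H$ fixes a unique vertex $v$. This vertex is rigid and is fixed by $A$.
\end{proposition}

\begin{proof}
We start from the canonical JSJ tree of $G$ over cyclic groups relative to $H$, see \cite[Section 3]{GL1} or \cite[Theorem 9.18]{GL2}. It is admissible and $A$--invariant, $H$ fixes a vertex, and the vertex groups are quasiconvex, hence hyperbolic. For each white vertex $w$ one of the following holds:
\begin{itemize}
\item[(i)] $G_w$ is elliptic in every splitting of $G$ over cyclic groups relative to $H$;
\item[(ii)] $G_w$ is the fundamental group of a compact hyperbolic surface $\Sigma_w$, and the incident edge groups, as well as the intersections of $G_w$ with conjugates of $H$, lie in boundary subgroups.
\end{itemize}
Since $H$ is non-cyclic, it fixes only one vertex $v$. This vertex satisfies (i) and is fixed by $A$.

In case (i) the group $G_w$ has no splitting over a trivial or cyclic group relative to the incident edge groups and the conjugates of $H$ in $G_w$, since such a splitting would refine the tree. By the relative version of Paulin's theorem \cite[Theorem 1.5]{GL1}, only finitely many outer automorphisms of $G_w$ act by conjugation on each of these subgroups. A subgroup of finite index in the image of $\mu_w$ acts in this way, so $w$ is rigid.

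In case (ii) every boundary subgroup contains an incident edge group. Otherwise an essential arc with both ends on the corresponding boundary curve would give a free splitting of $G$ relative to $H$. So the image of $\mu_w$ permutes the conjugacy classes of boundary subgroups, and hence lies in $\Mod(\Sigma_w)$ \cite[Section 5.7]{ZVC}. The surface carries a pseudo-Anosov class unless it is a pair of pants, a projective plane with two holes, or a Klein bottle with one hole \cite{Pe}. For the first two $\Mod(\Sigma_w)$ is finite, and $w$ is rigid.

The Klein bottle with one hole contains, up to isotopy, exactly one two-sided non-separating simple closed curve, and its complement is a pair of pants. We refine the tree at all such vertices, with a black vertex for each lift of the curve and a white vertex for each lift of the pair of pants. An old edge is attached to the piece which contains its boundary line. A non-trivial element in the group of a lifted curve fixes only $w$ in the old tree, so its centralizer lies in $G_w$. It follows that the new tree is admissible. By the uniqueness of the curve, $A$ permutes the new vertex groups, and the new white vertices are rigid.
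\end{proof}

We fix this tree. Let $A_0$ be the group of all $\tau\in A$ which preserve each $G$--orbit of vertices and satisfy $\mu_w(\tau)=1$ for all rigid $w$. It is normal of finite index in $A$. For $\tau\in A_0$ and rigid $w$ there is a unique $u_w(\tau)\in G$ such that $\tau$ acts on $G_w$ as conjugation by $u_w(\tau)$. Uniqueness gives $u_v(\tau)=1$, and also
\begin{equation}\label{conj}
\begin{gathered}
u_{hw}(\tau)=\tau(h)\,u_w(\tau)\,h^{-1},\qquad
u_w(\tau\sigma)=\tau(u_w(\sigma))\,u_w(\tau),\\
u_{\alpha w}(\alpha\tau\alpha^{-1})=\alpha(u_w(\tau))
\end{gathered}
\end{equation}
for $h\in G$, $\sigma\in A_0$ and $\alpha\in A$.

A \emph{passage} is a path $\pi=(w,c,w')$ in $T$ between two distinct rigid vertices at distance two. There are finitely many $G$--orbits of passages. The \emph{twist} of $\tau\in A_0$ along $\pi$ is
$$\theta_\pi(\tau)=u_w(\tau)^{-1}u_{w'}(\tau).$$
It centralizes the non-trivial subgroup $G_w\cap G_{w'}$ of $G_c$, and so it lies in $G_c$. By uniqueness of roots, $\tau$ acts on all of $G_c$ as conjugation by $u_w(\tau)$. Hence \eqref{conj} gives
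$$\theta_\pi(\tau\sigma)=u_w(\tau)^{-1}\,\tau(\theta_\pi(\sigma))\,u_{w'}(\tau)=\theta_\pi(\sigma)\,\theta_\pi(\tau),$$
so that $\theta_\pi\colon A_0\to G_c\cong\Z$ is a homomorphism. Again by \eqref{conj},
\begin{equation}\label{equiv}
\theta_{h\pi}(\tau)=h\,\theta_\pi(\tau)\,h^{-1},\qquad
\theta_{\alpha\pi}(\alpha\tau\alpha^{-1})=\alpha(\theta_\pi(\tau)).
\end{equation}
We call $\pi$ \emph{active} if $\theta_\pi$ is not the trivial homomorphism.

Finally, let $B$ be the group of all $\tau\in A_0$ such that, for every passage $\pi=(w,c,w')$, the twist $\theta_\pi(\tau)$ is the square of an element of $Z_c$. By \eqref{equiv} it is enough to impose this for one passage in each orbit. Thus $B$ has finite index in $A$.

\section{The generic elements of $A$}\label{gen}

Put $m=[A:A_0]$, so that $\beta^m\in A_0$ for all $\beta\in A$. We call $\beta\in A$ \emph{generic} if:
\begin{itemize}
\item[(G1)] $\theta_\pi(\beta^m)\neq1$ for every active passage $\pi=(w,c,w')$ such that $\beta$ fixes $w$, $c$ and $w'$ and is the identity on $G_c$;
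\item[(G2)] $\mu_w(\beta^m)$ is pseudo-Anosov for every surface vertex $w$.
\end{itemize}
Nothing is required along a fixed passage where $\beta$ inverts $G_c$. Indeed, there \eqref{equiv} forces $\theta_\pi(\beta^m)=1$. This is familiar from the fixed point theory of surfaces (compare Jiang and Guo \cite{JG}): a reflection of an annulus which reverses the core curve remains a reflection, up to isotopy, after composition with any number of Dehn twists.

We need the following standard fact.

\begin{lemma}\label{lox}
Let a group act isometrically on a geodesic Gromov hyperbolic space, and let $N$ be a subgroup which contains two independent loxodromic elements. Then every coset $fN$ contains a loxodromic element.
\end{lemma}

\begin{proof}
The pairs $(\varphi^+,\varphi^-)$ of fixed points of loxodromic elements $\varphi\in N$ are dense in $\Lambda\times\Lambda$, where $\Lambda$ is the limit set of $N$ \cite[8.2.G]{Gr}. The graph of $f$ is closed and does not contain $\Lambda\times\Lambda$. So we can choose $\varphi$ with $f(\varphi^+)\ne\varphi^-$. For a base point $o$, the Gromov product at $o$ of $f\varphi^ko$ and $(f\varphi^k)^{-1}o$ stays bounded as $k\to\infty$, while $d(o,f\varphi^ko)\to\infty$. Hence $f\varphi^k$ is loxodromic for large $k$.
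\end{proof}

For a surface vertex $w$, let $\Mod(\Sigma_w)$ act on the curve graph of $\Sigma_w$. If $\Sigma_w$ is non-orientable, use instead the orientation cover and orientation preserving lifts. This graph is hyperbolic, and the loxodromic classes are the pseudo-Anosov ones \cite{MM}. A pseudo-Anosov class and its conjugate under a Dehn twist of infinite order are independent. So by Lemma \ref{lox} every coset of a finite index subgroup of $\Mod(\Sigma_w)$ contains a pseudo-Anosov class.

\begin{proposition}\label{exist}
Every coset $\alpha B$ in $A$ contains a generic element.
\end{proposition}

\begin{proof}
We first arrange (G1). Let $\Pi$ be the set of active passages $\pi=(w,c,w')$ for which there is $h\in G$ with
$$\alpha\pi=h\pi\qquad\text{and}\qquad\alpha|_{G_c}=\iota_h|_{G_c}.$$
This set is $G$--invariant. For $\tau\in B$ and any passage $\pi$, the element $u=u_w(\tau)$ satisfies $\tau|_{G_c}=\iota_u|_{G_c}$ and $\tau\pi=u\pi$, because $\tau w'=u\,\theta_\pi(\tau)w'$ and $\theta_\pi(\tau)\in Z_c$. Hence $\Pi$ depends only on the coset $\alpha B$. In particular it contains every passage to which (G1) applies, for any element of this coset.

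For $\pi\in\Pi$ and $\tau\in A_0$ the two formulas \eqref{equiv} give $\theta_\pi(\alpha\tau\alpha^{-1})=\theta_\pi(\tau)$. From the identity
\begin{equation}\label{power}
(\alpha\tau)^l=\alpha^l\,(\alpha^{1-l}\tau\alpha^{l-1})\cdots(\alpha^{-1}\tau\alpha)\,\tau
\end{equation}
with $l=m$ we obtain
\begin{equation}\label{shift}
\theta_\pi((\alpha\tau)^m)=\theta_\pi(\alpha^m)\,\theta_\pi(\tau)^m\qquad(\pi\in\Pi).
\end{equation}
Let $\pi_1,\ldots,\pi_d$ represent $\Pi/G$. The twists along these passages map $B$ onto a subgroup of $\Z^d$. No coordinate vanishes identically on it, since the $\pi_j$ are active and $B$ has finite index in $A_0$. So some $\tau\in B$ has all coordinates non-zero. After replacing $\tau$ by a high power, the right hand side of \eqref{shift} is non-trivial for all $\pi_j$, and hence for all $\pi\in\Pi$. We replace $\alpha$ by $\alpha\tau$. By \eqref{shift}, condition (G1) now holds for $\alpha\sigma$ whenever all twists of $\sigma\in A_0$ are trivial.

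We use this freedom to arrange (G2). For a $G$--orbit $O$ of surface vertices, let $S_O\subset B$ be the group of those $\sigma\in A_0$ whose twists are all trivial and which satisfy $\mu_x(\sigma)=1$ for all surface vertices $x\notin O$. Then $\alpha S_O\alpha^{-1}=S_{\alpha O}$.

For $w\in O$ the group $\mu_w(S_O)$ has finite index in $\Mod(\Sigma_w)$. To see this, realize $G$ by a graph of spaces over $T/G$, with base point in the space of $v$, and with $\Sigma_w$ as a vertex space which meets the adjacent annuli only in its boundary. A homeomorphism of $\Sigma_w$ which is the identity on the boundary extends by the identity. The induced automorphism fixes $G_v$ pointwise, and for each component of $T\smallsetminus O$ it acts by one and the same conjugation on all vertex groups of this component. So it lies in $S_O$.

Now choose one orbit $O$ in each cycle of the permutation which $\alpha$ induces on the orbits of surface vertices. Let $l$ be the length of this cycle, and let $w\in O$. As shown above, there is $\sigma_O\in S_O$ such that $\mu_w(\alpha^l)\mu_w(\sigma_O)$ is pseudo-Anosov. Let $\sigma$ be the product of the $\sigma_O$, and put $\beta=\alpha\sigma$. For $0<j<l$ the element $\alpha^{-j}\sigma\alpha^j$ is a product of elements of groups $S_{O'}$ with $O'\ne O$. So \eqref{power} gives
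$$\mu_w(\beta^l)=\mu_w(\alpha^l)\,\mu_w(\sigma_O).$$
Since $l$ divides $m$, condition (G2) holds at $w$. It is carried to all other surface vertices by $G$ and by the powers of $\beta$, as these respect boundary subgroups.
\end{proof}

\section{The fixed subgroup of a generic automorphism}\label{fixgen}

The first lemma is stated for an arbitrary admissible tree, as it will be used again in Section \ref{last}. We call an automorphism $\gamma$ of $G$ \emph{standard}, with respect to an admissible tree and a white vertex $v$, if:
\begin{itemize}
\item $\gamma$ maps every vertex group onto a conjugate of itself, and is the identity on $G_v$;
\item $\gamma$ restricts to a conjugation on every black vertex group;
\item for every white $w$, either $\gamma$ restricts to a conjugation on $G_w$, or $\mu_w(\gamma)$ is a pseudo-Anosov class for some identification of $G_w$ with the group of a compact surface with boundary.
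\end{itemize}
If $\beta$ is generic, then $\beta^{2m}$ is standard with respect to $T$ and $v$.

\begin{lemma}\label{path}
Let $\gamma$ be standard. Then $\gamma(g)=g$ if and only if $\gamma$ is the identity on $G_w$ for every white vertex $w$ of the segment $[v,gv]$. In that case no $\mu_w(\gamma)$ along this segment is pseudo-Anosov.
\end{lemma}

\begin{proof}
As $G_v$ has trivial centralizer, $\gamma$ is the identity on $G_{gv}=gG_vg^{-1}$ if and only if $\gamma(g)=g$. Assume that this holds. Then $\gamma$ fixes the segment $[v,gv]$. On the group of a black vertex of the segment it acts as conjugation by an element of the normalizer, hence trivially. At an interior white vertex $w$ it therefore fixes pointwise the non-cyclic subgroup generated by the two edge groups. So $\mu_w(\gamma)$ is not pseudo-Anosov, and $\gamma|_{G_w}$ is conjugation by an element which centralizes this subgroup. That element is trivial.
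\end{proof}

\begin{proposition}\label{flat}
Let $\beta\in A$ be generic, and let $g\in\Fix(\beta)\smallsetminus H$. Then there is a flat $P=(z_1,\ldots,z_k;g)$ without points in $H$ which is reflected by $\beta$ and is translated by every $\tau\in B$ by a vector with even coordinates.
\end{proposition}

\begin{proof}
Let
$$v=w_0,\ c_1,\ w_1,\ \ldots,\ c_k,\ w_k=gv$$
be the vertices of $[v,gv]$. They are all fixed by $\beta$. By (G2) and Lemma \ref{path}, applied to $\beta^{2m}$, all $w_i$ are rigid and $u_{w_i}(\beta^{2m})=1$. So each $\pi_i=(w_{i-1},c_i,w_i)$ is a passage with $\theta_{\pi_i}(\beta^m)^2=1$, that is, with $\theta_{\pi_i}(\beta^m)=1$. If $\pi_i$ is active, it follows from (G1) that $\beta$ inverts $G_{c_i}$, and we let $z_i$ be a generator of $Z_{c_i}$. Otherwise we put $z_i=1$. Then $\beta$ reflects $P$.

Let $\tau\in B$. By the definition of $B$ there are even integers $t_i$ with $\theta_{\pi_i}(\tau)=z_i^{t_i}$. Since $u_v(\tau)=1$, we get
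$$u_{w_i}(\tau)=z_1^{t_1}\cdots z_i^{t_i}=p_i .$$
As $z_i\in G_{w_i}$, this gives $\tau(z_i)=p_iz_ip_i^{-1}$. By \eqref{conj} we also have $p_k=u_{gv}(\tau)=\tau(g)g^{-1}$. So $\tau$ translates $P$ by $t$.

It remains to check that $P(s)\notin H$. If $k=0$, the only point is $g$. If $k>0$, put $h_i=z_1^{s_1}\cdots z_i^{s_i}$ and consider the sequence
$$w_0,\ h_1c_1,\ h_1w_1,\ h_2c_2,\ \ldots,\ h_kc_k,\ h_kw_k=P(s)v .$$
Since $z_i$ fixes $w_{i-1}$, $c_i$ and $w_i$, any three consecutive terms are the $h_i$--translate of $(w_{i-1},c_i,w_i)$ or of $(c_i,w_i,c_{i+1})$, for some $i$. The sequence is thus a path without backtracking. Hence $P(s)v\neq v$, and $P(s)\notin H$.
\end{proof}

\begin{proof}[Proof of the Realization Criterion \ref{crit}]
By Proposition \ref{exist} we can choose generic representatives $\rho_1,\ldots,\rho_r$ for the cosets of $B$ in $A$. If $\Fix(\rho_j)=H$ for some $j$, then $H$ is a fixed subgroup. Otherwise Proposition \ref{flat} provides a flat $P_j$ for each $j$. Together with a finite generating set of $B$, these data form an obstruction.
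\end{proof}

\begin{remark}\label{genreal}
The proof shows a little more: if $G$ is one-ended relative to $H$ and $H$ is a fixed subgroup, then $H$ is the fixed subgroup of a generic automorphism.
\end{remark}

\section{The algorithm for $F_n$}\label{alg}

We now prove Theorem \ref{free}. The tree $T$ does not have to be computed, as it serves only to guarantee termination.

The trivial subgroup is the fixed subgroup of the automorphism which inverts all elements of a basis. A non-trivial cyclic subgroup $\langle h\rangle$ is a fixed subgroup if and only if $h$ is not a proper power. This condition is necessary because roots are unique, and if it holds then $\langle h\rangle=\Fix(\iota_h)$.

For non-cyclic $H$ we compute generators of $A$ and run two searches in parallel. The first one enumerates the elements $\alpha$ of $A$, computes a basis of $\Fix(\alpha)$ by the algorithm of \cite{BM}, and stops when this basis lies in $H$.

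The second one enumerates all finite lists $(\rho_j)$, $(\tau_i)$, $(P_j)$, and stops when one of them has been verified to be an obstruction. Each of the three conditions, if true, can be confirmed in finite time:
\begin{itemize}
\item Condition (O1) holds if and only if the union of the cosets contains $1$ and all products $\alpha^{\pm1}\rho_j$, where $\alpha$ runs through the generators of $A$. This is confirmed by finding finitely many words in the $\tau_i^{\pm1}$.
\item Condition (O2) consists of finitely many equalities in $F_n$, once the translation vectors have been found.
\item For (O3), note that $H$ and $\langle z_1\rangle\cdots\langle z_k\rangle g$ are rational subsets of $F_n$. By Benois \cite{Be} the reduced words of such a subset form a regular language which can be computed. So one can decide whether two of them meet.
\end{itemize}
By the Realization Criterion \ref{crit} exactly one of the two searches stops. This settles the case of automorphisms.

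For endomorphisms we use the reduction of Ventura \cite[Section 3.2]{Ve}. Let $\mathcal R$ be the set of retracts $R$ of $F_n$ such that $H$ lies in $R$ but in no proper free factor of $R$. This set is finite and can be computed, together with retractions \cite[Section 2]{Ve}. If $H=\Fix(\alpha)$ for an automorphism $\alpha$ of some $R\in\mathcal R$, then the retraction onto $R$ followed by $\alpha$ is an endomorphism of $F_n$ with fixed subgroup $H$.

Conversely, let $H=\Fix(\varphi)$ for an endomorphism $\varphi$. The stable image $\bigcap_k\varphi^k(F_n)$ is a retract which contains $H$, and $\varphi$ restricts to an automorphism of it (Imrich and Turner \cite{IT}, Turner \cite{Tu}). Its smallest free factor $R$ containing $H$ satisfies $\varphi(R)=R$ and belongs to $\mathcal R$, and $H=\Fix(\varphi|_R)$. So it suffices to apply the above algorithm to $H\subset R$ for each $R\in\mathcal R$. This completes the proof of Theorem \ref{free}.

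\section{The hyperbolic case and some remarks}\label{last}

For Theorem \ref{hyp} we have to replace the algorithms of \cite{BM} and \cite{Be}, and to treat the trivial subgroup. We use the following facts about hyperbolic groups.
\begin{itemize}
\item[(C1)] A hyperbolicity constant can be computed from a presentation \cite{Pa}. From generators of a quasiconvex subgroup one can compute a bound for its distortion, and an automaton for its geodesic normal forms \cite{Ka}. In particular one can decide membership in it and compute a presentation of it.
\item[(C2)] It is decidable whether a finite system of equations has a solution whose unknowns lie in prescribed quasiconvex subgroups. By (C1) this is a special case of the main theorem of \cite{DG1}.
\item[(C3)] Generators for the centralizer of an element $a$ can be computed. Hence so can generators for the fixed subgroup of an automorphism of finite order, by passing to the semidirect product with a finite cyclic group.
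\end{itemize}
We recall the usual argument for (C3). If $g$ commutes with $a$, then a geodesic from $1$ to $g$ fellow travels with its $a$--translate. So its vertices $x$ satisfy $|x^{-1}ax|\le R$ for a computable $R$. Take the ball of radius $R$ as vertex set of a graph, with an edge labelled $e$ from $y$ to $e^{-1}ye$ for each generator $e$ such that both ends lie in the ball. The centralizer is the set of labels of closed paths at $a$.

\begin{lemma}\label{partial}
There is a procedure which, given $G$ and $\beta\in\Aut(G)$, stops if and only if some positive power of $\beta$ is standard with respect to an admissible tree with finitely presented vertex groups. In that case it returns generators of $\Fix(\beta)$.
\end{lemma}

\begin{proof}
We enumerate the powers $\gamma$ of $\beta$ and, by Tietze transformations, the decompositions of $G$ as a finite bipartite graph of finitely presented groups with infinite cyclic edge groups and black vertex groups. The edge maps are injective as soon as the edge generators are non-trivial in $G$. Admissibility then means that the white groups are non-abelian and that the black groups are maximal cyclic and pairwise non-conjugate. This can be decided by (C1)--(C3).

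If $\gamma$ is standard, this is confirmed by finding the vertex $v$, the conjugating elements, the surfaces and the homeomorphisms. The pseudo-Anosov property is tested by the algorithm of Bestvina and Handel \cite{BH2}, after squaring and passing to the orientation cover if necessary.

Suppose that such data have been found. Call two white vertices at distance two \emph{linked} if $\gamma$ restricts to one and the same conjugation on both vertex groups. This relation is $G$--invariant, as in the first formula of \eqref{conj}. By Lemma \ref{path} and its proof, $\gamma(g)=g$ if and only if $v$ and $gv$ are joined by a chain of linked vertices.

Let $w_1=v,w_2,\ldots,w_d$ represent the orbits of white vertices. As black vertices have finite valence, we can list finitely many linked pairs $(hw_i,h'w_j)$ which represent all of them. Form a graph with vertices $1,\ldots,d$, with an edge labelled $h^{-1}h'$ from $i$ to $j$ for each listed pair, and with loops at $i$ labelled by generators of $G_{w_i}$. Then $K=\Fix(\gamma)$ is the set of labels of closed paths at $1$, so we obtain generators of $K$.

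The group $K$ is quasiconvex \cite{Ne} and contains $\Fix(\beta)$, and $\beta$ restricts to an automorphism of finite order of $K$. Now (C1) and (C3) give generators of $\Fix(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
By the word problem we can tell whether $H$ is non-cyclic, infinite cyclic or trivial.

\medskip
\noindent\textbf{Case 1}\quad $H$ is non-cyclic. We search for an obstruction as in Section \ref{alg}, using (C2) to check (O3). In parallel we enumerate all decompositions $G=G_0*G_1$ with $H\subset G_0$ and all $\beta\in\Aut_H(G_0)$, and run the procedure of Lemma \ref{partial} on each $\beta$. We stop when it returns generators which lie in $H$. If this happens, $H$ is a fixed subgroup by Lemma \ref{factor}.

If $H$ is a fixed subgroup in $G$, then it is one in the smallest free factor $G_0$ which contains it. So the second search stops, by Remark \ref{genreal}. If not, the first search stops, by the Realization Criterion \ref{crit}.

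\medskip
\noindent\textbf{Case 2}\quad $H$ is infinite cyclic. As before, $H$ is a fixed subgroup if and only if it is maximal cyclic. This is decided by (C1) and (C3).

\medskip
\noindent\textbf{Case 3}\quad $H$ is trivial. If $G$ is cyclic the answer is yes, so assume that it is not. By \cite[Theorem 1.2]{GL1} one can decide whether $\Out(G)$ is infinite, and if so it contains an element of infinite order.

In that situation the answer is yes. Indeed, by Genevois and Horbez \cite{GH} the group $\Aut(G)$ has a non-elementary acylindrical action on a hyperbolic space. The infinite normal subgroup $\Inn(G)$ then also acts non-elementarily, and loxodromic elements have virtually cyclic centralizers \cite{Os}. By Lemma \ref{lox}, an outer automorphism of infinite order has a loxodromic representative $\alpha$. If $\alpha$ fixed some $g\neq1$, then $\iota_g$ would commute with $\alpha$, and a positive power of $\alpha$ would be inner. So $\Fix(\alpha)=1$.

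If $\Out(G)$ is finite, we compute generators of $\Aut(G)$ by \cite{DG2}. Since inner automorphisms can be recognized by (C2), we can list $\Out(G)$ and write down a presentation of the hyperbolic group $\Aut(G)$. An automorphism $\alpha$ of infinite order has a power $\iota_g$ with $g\ne1$, and then $\alpha(g)=g$. The automorphisms of finite order are conjugate into a ball of computable radius, and their orders are bounded by its cardinality \cite[III.$\Gamma$.3.2]{BrH}. So there are finitely many candidates, and each is tested by (C3).
\end{proof}

\begin{remark}\label{rips}
Quasiconvexity cannot be omitted from Theorem \ref{hyp}. The construction of Rips \cite{Ri} turns a finite presentation of a group $Q$ into a torsion-free hyperbolic group $G$ with a non-cyclic two-generator normal subgroup $H$ such that $G/H\cong Q$. If $\alpha$ fixes $H$ pointwise, then $g^{-1}\alpha(g)$ centralizes $H$ for all $g$, so $\alpha$ is the identity. Thus $H$ is a fixed subgroup if and only if $Q$ is trivial, which is undecidable.
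\end{remark}

The next example shows that the sets in Theorem \ref{small} cannot always be taken finite.

\begin{example}\label{mirror}
Let $N$ be a compact hyperbolic $3$--manifold with connected totally geodesic boundary, and let $L$ be the fundamental group of its double. The reflection induces an automorphism $\sigma$ of $L$ with fixed subgroup $H=\pi_1\partial N$. For $x\in\pi_1N\smallsetminus H$ the element $z=x\sigma(x)^{-1}$ is inverted by $\sigma$. It is not a proper power, as it has length two in the amalgam over $H$. Choose a second element $z'$ of this form whose closed geodesic has a different length. Then
$$G=\langle L,y\mid yzy^{-1}=z'\rangle$$
is torsion-free and hyperbolic \cite{BF}.

As $L$ does not split over a trivial or cyclic group, every element of $\Aut_H(G)$ preserves $L$. By Mostow rigidity it acts there as the identity or as $\sigma$. In the second case it is one of the automorphisms $\alpha_k$ which extend $\sigma$ by $y\mapsto yz^k$. One computes
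\begin{equation}\label{parity}
\alpha_{2j}(yz^j)=yz^j,\qquad \alpha_{2j+1}(yz^jx)=yz^jx .
\end{equation}
So $H$ is not a fixed subgroup. On the other hand, for $k\ne l$ the Dehn twist $\alpha_l^{-1}\alpha_k$ has fixed subgroup $L$, by Lemma \ref{path}. Hence no element outside $H$ is fixed by two of the $\alpha_k$, and no finite subset of $G\smallsetminus H$ meets all of the groups $\Fix(\alpha_k)$.
\end{example}

We close by returning to the boundary. A prescribed fixed subgroup can force additional fixed points at infinity. In Example \ref{mirror}, instead of adding $y$, amalgamate $L$ along $z$ with the group of a one-holed torus $\Sigma$ whose boundary is $z$. This amalgam is the JSJ decomposition relative to $H$. If $\sigma$ is extended by an orientation reversing pseudo-Anosov map of $\Sigma$, then Lemma \ref{path}, applied to the square, shows that the fixed subgroup is $H$.

Now let $\alpha$ be any automorphism with $\Fix(\alpha)=H$. It acts on $L$ as $\sigma$, preserves $\pi_1\Sigma$ and inverts $z$. So it reverses the circle which bounds the compactified universal cover of $\Sigma$, and has exactly two fixed points there. One of them lies on the boundary line of $z$. If the other lay on the translate of this line by some $y\in\pi_1\Sigma\smallsetminus\langle z\rangle$, we would have $\alpha(y)=yz^k$, and \eqref{parity} would give a fixed element outside $H$. So it is a fixed point of $\partial\alpha$ outside $\partial H$.

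Asking for an automorphism whose fixed set at infinity is exactly $\partial H$ is therefore a different problem from the one solved here. We leave it open, as well as the extension of Theorem \ref{hyp} to groups with torsion. Our proofs also give no bound on the running time of the algorithms.

\end{document}
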